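\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem{problema}{Problem}
\newtheorem{thm}{Theorem}

\newcommand{\Adv}{{\bf Adv}_{n,m}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The Advantage of Truncated Permutations via a Hybrid Argument]{The Advantage of Truncated Permutations\\ via a Hybrid Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard way to turn a random permutation of $\{0,1\}^n$ into a Pseudo Random Function (PRF) is to discard $m$ of its output bits. Gilboa and Gueron determined how well $q$ queries can distinguish the result from a random function: for all $0\leq m<n$ and all $q$, the best advantage is
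\begin{equation*}
\Adv(q)=\Theta\left(\min\left\{\frac{q(q-1)}{2^n},\,\frac{q}{2^{\frac{n+m}{2}}},\,1\right\}\right).
\end{equation*}
The upper bound comes from the birthday bound and a result of Stam (1978). We give a short proof of the lower bound, which treats all values of $q$ at once. A hybrid argument shows that placing $k$ random functions in front of a random function changes the distribution of $q$ replies by at most $k\cdot\Adv(q)$ in total variation. The mean and the variance of the number of collisions show that the change is at least a constant when $k$ is the reciprocal of the above minimum, rounded up.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Write ${\mathcal B}_n$ for $\{0,1\}^n$, and ${\mathcal F}_{n,\ell}$ for the set of all maps ${\mathcal B}_n\to{\mathcal B}_{\ell}$. By a Pseudo Random Function (PRF) we mean a random element $\Phi$ of ${\mathcal F}_{n,\ell}$, which is meant to imitate a uniformly random one. An adversary tests the imitation by querying an oracle $\varphi\in{\mathcal F}_{n,\ell}$ and then announcing a bit. It may be adaptive and randomized, and its running time is not restricted. Its \emph{advantage} is the absolute difference between the probability that it announces $1$ when $\varphi=\Phi$ and the probability that it does so when $\varphi$ is uniformly random.

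The PRF that concerns us was proposed by Hall, Wagner, Kelsey and Schneier \cite{Hall}.
\begin{definition*}
Let $0\leq m<n$, let $\tau:{\mathcal B}_n\to{\mathcal B}_{n-m}$ delete the last $m$ bits, and let $\pi$ be a uniformly random permutation of ${\mathcal B}_n$. The \emph{Truncated Permutation} PRF is $\tau\circ\pi$. The largest advantage that can be gained against it with at most $q$ queries is denoted $\Adv(q)$.
\end{definition*}

\begin{problema}\label{problem}
Determine $\Adv(q)$, up to absolute constant factors, for all $n$, $m$ and $q$.
\end{problema}

Hall et al.\ studied a test based on counting collisions among the replies, and announced that $\Adv(q)=\Omega(q^2/2^{n+m})$ for $q\leq 2^{(n+m)/2}$. They conjectured that a constant advantage requires $\Omega(2^{(n+m)/2})$ queries, and proved this for $m\leq n/7$. Further upper bounds were obtained in \cite{BI} and \cite{GG15}. As observed by Gilboa, Gueron and Morris \cite{GGM}, the full conjecture follows from earlier work of Stam \cite{Stam} on sampling with and without replacement. Stam's argument and the birthday bound together give
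\begin{equation}\label{eq:upper}
\Adv(q)\leq\varepsilon,\qquad\text{where}\quad
\varepsilon:=\min\left\{\frac{q(q-1)}{2^n},\,\frac{q}{2^{\frac{n+m}{2}}},\,1\right\}.
\end{equation}
For $m=0$, the usual birthday attack matches this bound up to a constant factor, and for $m=n-1$ a matching lower bound was given in \cite{GGM}. Gilboa and Gueron \cite{GG} then solved Problem~\ref{problem} by proving that $\Adv(q)=\Theta(\varepsilon)$ in all cases.

The proof in \cite{GG} is the only proof of the general lower bound known to us. It distinguishes three ranges of $q$, and the middle range requires two technical estimates. One is a pointwise bound on the likelihood ratio of the two distributions of replies. The other is an anti-concentration bound for the number of collisions, derived from its first four moments by means of an auxiliary quartic polynomial.

We prove the theorem of Gilboa and Gueron, in the following explicit form, with no division into ranges and with neither of these estimates.
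\begin{thm}\label{thm:main}
For all integers $0\leq m<n$ and $q\geq 0$, with $\varepsilon$ as in \eqref{eq:upper},
\begin{equation*}
\frac{\varepsilon}{1600}\leq\Adv(q)\leq\varepsilon.
\end{equation*}
\end{thm}

Means and variances are well suited to showing that two distributions are a constant distance apart, but they lose too much when the distance is small. We therefore amplify the distance first. Suppose that the adversary passes its queries through a random function $f\in{\mathcal F}_{n,n}$ of its own. A truncated permutation then becomes exactly a random function, while a random function becomes a composition of two random functions. Thus one extra layer in a cascade of random functions is detected with advantage at most $\Adv(q)$, and $k$ extra layers with advantage at most $k\cdot\Adv(q)$. On the other hand, every layer creates collisions, and $\lceil 1/\varepsilon\rceil$ layers create enough of them to be detected with constant advantage.

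\smallskip
The tools are classical. The collision statistic is the one used in \cite{Hall,GG}, and the hybrid argument goes back to Goldwasser and Micali \cite{GM}. A cascade of independent random functions is the genealogy of the Wright--Fisher model (see \cite{Kingman}), where our formula for the mean is the familiar decay of heterozygosity. Following the mean and variance of one statistic through the steps of a Markov chain is in the spirit of Wilson's method \cite{Wilson}. In cryptography, compositions of random functions appear, for example, in Zhandry's small-range distributions \cite{Zhandry} and in the iterated random function problem \cite{BDDMN}. What is new here, as far as we know, is the use of the cascade to bound $\Adv(q)$ from below. The upper bound \eqref{eq:upper} is not new; its short proof is reproduced in the appendix.

\section{Notation and Preliminaries}
\label{sec:notation}
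Put $N:=2^n$ and $K:=2^{n-m}$, so that $2\leq K\leq N$ and
\begin{equation*}
\varepsilon=\min\left\{\frac{q(q-1)}{N},\,\frac{q\sqrt K}{N},\,1\right\}.
\end{equation*}
If $q\leq 1$, then $\Adv(q)=\varepsilon=0$. If $q>N$, then replacing $q$ by $N$ changes neither $\Adv(q)$ nor $\varepsilon$. From now on we assume that $2\leq q\leq N$.

For a sequence $x=(x_1,\ldots,x_q)$ and a function $f$, we write $f(x):=(f(x_1),\ldots,f(x_q))$. Let $d_\alpha(x)$ be the number of entries of $x$ that equal $\alpha$, and let
\begin{equation*}
C(x):=\#\{(i,j)\mid x_i=x_j\}=\sum_\alpha d_\alpha(x)^2.
\end{equation*}
The pairs are ordered and $i=j$ is allowed, so $C(x)=q$ when the entries of $x$ are distinct.

All our random variables take finitely many values. The total variation distance
\begin{equation*}
\dtv(U,V):=\max_S\left|\Pr(U\in S)-\Pr(V\in S)\right|=\frac12\sum_t\left|\Pr(U=t)-\Pr(V=t)\right|
\end{equation*}
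satisfies the triangle inequality, and does not increase when the same function is applied to $U$ and $V$. If $U$ and $V$ are real and $\Delta:=\E U-\E V\neq 0$, then
\begin{equation}\label{eq:separate}
\dtv(U,V)\geq\frac{\Delta^2}{\Delta^2+2\Var U+2\Var V}.
\end{equation}
This is standard \cite[Proposition 7.12]{LP}. Indeed, let $u,v$ be the two probability mass functions and let $c:=(\E U+\E V)/2$. Then $\Delta=\sum_t(u(t)-v(t))(t-c)$, so by Cauchy--Schwarz,
\begin{equation*}
\Delta^2\leq\sum_t|u(t)-v(t)|\cdot\sum_t(u(t)+v(t))(t-c)^2=2\dtv(U,V)\left(\Var U+\Var V+\frac{\Delta^2}{2}\right).
\end{equation*}

Let $g$ be a uniformly random element of ${\mathcal F}_{n,n-m}$, and fix a sequence $x^0\in({\mathcal B}_n)^q$ with distinct entries. For both oracles, $\tau\circ\pi$ and $g$, repeating a query gives no information, and the conditional distribution of the reply to a new query does not depend on which new query is chosen. Hence the adversary may as well query the entries of $x^0$, and
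\begin{equation}\label{eq:AdvTV}
\Adv(q)=\dtv\left((\tau\circ\pi)(x^0),\,g(x^0)\right).
\end{equation}

It is remarked in \cite{GG} that the lower bound also holds for efficient adversaries. This can be read off from \eqref{eq:AdvTV}. Given the replies $\omega$, an optimal adversary only has to compare their two probabilities, $K^{-q}$ and $\prod_{i=1}^q\frac{2^m-r_i}{N-i+1}$, where $r_i:=\#\{j<i\mid\omega_j=\omega_i\}$. This takes time polynomial in $q$ and $n$.

\section{Proof of Theorem \ref{thm:main}}
Let $f_1,f_2,\ldots$ be uniformly random elements of ${\mathcal F}_{n,n}$, independent of each other and of $g$ and $\pi$. Define
\begin{equation*}
x^j:=f_j(x^{j-1})\quad(j\geq 1),\qquad\qquad\omega^j:=g(x^j)\quad(j\geq 0).
\end{equation*}
We estimate $\dtv(\omega^0,\omega^k)$ from both sides, starting with the hybrid argument.

\begin{proposition}\label{prop:hybrid}
For every positive integer $k$,
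\begin{equation*}
\dtv(\omega^0,\omega^k)\leq k\cdot\Adv(q).
\end{equation*}
\end{proposition}
\begin{proof}
Fix $j\geq 1$. An adversary with oracle $\varphi$ can sample $f_1,\ldots,f_j$ by itself, compute $x^j$, and obtain $\varphi(x^j)$ with at most $q$ queries. If $\varphi=g$, it obtains $\omega^j$. If $\varphi=\tau\circ\pi$, it obtains
\begin{equation*}
(\tau\circ\pi\circ f_j)(x^{j-1}).
\end{equation*}
Whatever $\pi$ is, the map $\tau\circ\pi$ takes each value in ${\mathcal B}_{n-m}$ equally often. Therefore $\tau\circ\pi\circ f_j$ is uniformly distributed in ${\mathcal F}_{n,n-m}$. It is also independent of $x^{j-1}$, so in this case the sequence obtained is distributed as $g(x^{j-1})=\omega^{j-1}$.

The adversary may apply any test to the sequence it obtains, so $\dtv(\omega^{j-1},\omega^j)\leq\Adv(q)$. Summing over $1\leq j\leq k$ completes the proof.
\end{proof}

Next we show that $1/\varepsilon$ layers have a visible effect.

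\begin{proposition}\label{prop:far}
If $k$ is an integer and $1/\varepsilon\leq k\leq N/2$, then
\begin{equation*}
\dtv(\omega^0,\omega^k)>\frac{1}{800}.
\end{equation*}
\end{proposition}

For this we need to know how a single layer acts on $C$. The following lemma, proved in Section~\ref{sec:step}, applies both to the functions $f_j$ and to $g$.

\begin{lemma}\label{lem:step}
Let $x$ be a random sequence of $q$ elements of a finite set $A$. Let $f$ be a uniformly random function from $A$ to a set of size $L$, independent of $x$. Then
\begin{subequations}
\begin{align}
q^2-\E\,C(f(x))&=\left(1-\frac1L\right)\left(q^2-\E\,C(x)\right),\label{eq:mean}\\
\Var C(f(x))&\leq\Var C(x)+\frac{2}{L}\left(\E\,C(x)\right)^2.\label{eq:var}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Let $\lambda:=k/N\leq 1/2$ and $s:=q^2\lambda$. Since $k\geq1/\varepsilon$, we have $s\geq 1$ and $s\geq q/\sqrt K$. Thus
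\begin{equation}\label{eq:s}
q^2\lambda\leq s^2,\qquad\frac{q^2}{K}\leq s^2,\qquad\lambda+\frac1K\leq 1.
\end{equation}
Starting from $C(x^0)=q$ and iterating \eqref{eq:mean}, we get, for $0\leq j\leq k$,
\begin{equation}\label{eq:meanj}
\E\,C(x^j)=q+q(q-1)\left(1-\left(1-\frac1N\right)^j\right)\leq q+\frac{q^2j}{N}\leq q+s.
\end{equation}
Now apply \eqref{eq:mean} to $g$. Since $(1-1/N)^k\leq e^{-\lambda}\leq 1-\lambda+\lambda^2/2\leq 1-3\lambda/4$,
\begin{equation*}
\E\,C(\omega^k)-\E\,C(\omega^0)=\left(1-\frac1K\right)q(q-1)\left(1-\left(1-\frac1N\right)^k\right)\geq\frac12\cdot\frac{q^2}{2}\cdot\frac{3\lambda}{4}=\frac{3s}{16}.
\end{equation*}
For the variance, apply \eqref{eq:var} to $f_1,\ldots,f_k$ and then to $g$. By \eqref{eq:meanj} and \eqref{eq:s},
\begin{equation*}
\Var C(\omega^k)\leq 2\left(\frac kN+\frac1K\right)(q+s)^2\leq 4\left(\lambda+\frac1K\right)(q^2+s^2)\leq 12s^2.
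\end{equation*}
Likewise, $\Var C(\omega^0)\leq 2q^2/K\leq 2s^2$. Hence, by \eqref{eq:separate},
\begin{equation*}
\dtv(\omega^0,\omega^k)\geq\dtv\left(C(\omega^0),C(\omega^k)\right)\geq\frac{(3/16)^2}{(3/16)^2+28}=\frac{9}{7177}>\frac{1}{800}.\qedhere
\end{equation*}
\end{proof}

The theorem follows by comparing the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is \eqref{eq:upper}, which is proved in the appendix. For the lower bound, take $k:=\lceil 1/\varepsilon\rceil\leq 2/\varepsilon$. Since $q,K,N\geq 2$, we have $\varepsilon\geq 2/N$, and since $N/2$ is an integer, $k\leq N/2$. By Propositions \ref{prop:hybrid} and \ref{prop:far},
\begin{equation*}
\Adv(q)\geq\frac{\dtv(\omega^0,\omega^k)}{k}>\frac{1}{800k}\geq\frac{\varepsilon}{1600}.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Lemma \ref{lem:step}}\label{sec:step}
Write $p:=1/L$, $C:=C(x)$, $C':=C(f(x))$ and $d_\alpha:=d_\alpha(x)$. In this section, sums run over the two-element subsets $\{\alpha,\beta\}$ of $A$. If $I_{\alpha\beta}$ is the indicator of the event $f(\alpha)=f(\beta)$, then
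\begin{equation*}
C'=C+2\sum d_\alpha d_\beta I_{\alpha\beta}.
\end{equation*}
These indicators have mean $p$ and are pairwise independent. Indeed, of two different pairs, the first contains a point that is not in the second, and the value of $f$ at that point is uniform and independent of all its other values. Moreover, $2\sum d_\alpha d_\beta=q^2-C$ and $2\sum d_\alpha^2d_\beta^2\leq C^2$. Therefore
\begin{align*}
\E(C'\mid x)&=C+p(q^2-C)=(1-p)C+pq^2,\\
\Var(C'\mid x)&=4p(1-p)\sum d_\alpha^2d_\beta^2\leq 2p(1-p)C^2.
\end{align*}
Taking expectations in the first line gives \eqref{eq:mean}. By the law of total variance,
\begin{align*}
\Var C'&\leq(1-p)^2\Var C+2p(1-p)\left(\Var C+(\E C)^2\right)\\
&=(1-p^2)\Var C+2p(1-p)(\E C)^2,
\end{align*}
which gives \eqref{eq:var}.\qed

\appendix

\section{Proof of \eqref{eq:upper}}
The bound $\Adv(q)\leq 1$ is trivial. A sequence of $q$ independent uniform elements of ${\mathcal B}_n$, conditioned on having distinct entries, is distributed as $\pi(x^0)$. The event we condition on fails with probability at most $\binom q2/N$. Applying $\tau$ and using \eqref{eq:AdvTV}, we get the birthday bound $\Adv(q)\leq\binom q2/N$.

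It remains to show that $\Adv(q)\leq q\sqrt K/N$. We follow Stam \cite{Stam}; in cryptography this type of argument is known as the chi-squared method \cite{DHT}. We may assume that $q<N/\sqrt K$, and hence that $q<3N/4$.

Let $\omega:=(\tau\circ\pi)(x^0)$. For $0\leq t<q$ and $\alpha\in{\mathcal B}_{n-m}$, let $D_{t,\alpha}$ be the number of occurrences of $\alpha$ among $\omega_1,\ldots,\omega_t$. Given these $t$ replies, the probability that $\omega_{t+1}=\alpha$ is
\begin{equation*}
p_{t,\alpha}=\frac{N/K-D_{t,\alpha}}{N-t}=\frac1K-\frac{D_{t,\alpha}-t/K}{N-t}.
\end{equation*}
The variable $D_{t,\alpha}$ is hypergeometric, with mean $t/K$ and variance $\frac tK\left(1-\frac1K\right)\frac{N-t}{N-1}$. Using $\ln y\leq y-1$, and then $K\leq N$ and $N-t\geq N/4$, we obtain
\begin{equation*}
\E\sum_\alpha p_{t,\alpha}\ln(Kp_{t,\alpha})\leq K\sum_\alpha\E\left(p_{t,\alpha}-\frac1K\right)^2=\frac{(K-1)t}{(N-1)(N-t)}\leq\frac{4Kt}{N^2},
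\end{equation*}
where $0\ln 0:=0$. By the chain rule, the sum of the left-hand side over $0\leq t<q$ is the relative entropy $H$ of $\omega$ with respect to the uniform sequence $g(x^0)$. Pinsker's inequality states that $2\dtv(\omega,g(x^0))^2\leq H$ (see \cite{CT} for both facts). Hence, by \eqref{eq:AdvTV},
\begin{equation*}
\Adv(q)^2\leq\frac12\sum_{t=0}^{q-1}\frac{4Kt}{N^2}\leq\frac{Kq^2}{N^2},
\end{equation*}
as required.\qed

\end{document}
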